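# A Short Proof of Uniqueness for Catalytic Branching Networks with Continuous Coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bass and Perkins proved that the martingale problem for a catalytic branching network is well posed when the coefficients are merely continuous and each type has at most one catalyst. We give a short proof of their theorem, which also allows any number of catalysts. The Stroock–Varadhan perturbation argument is run in a norm built from $L^p$ averages over small ellipsoids on which the generator, after rescaling, is uniformly elliptic. In this norm the required bounds follow from classical interior estimates and an elementary sup norm bound on the derivatives of a semigroup. No transition densities, almost orthogonality, Markov selection or boundary Hölder estimates are needed.

*Keywords:* stochastic differential equations, martingale problem, catalytic branching, degenerate diffusions, perturbations.

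## 1. Introduction

The purpose of this paper is to simplify the proof of a uniqueness theorem of Bass and Perkins [BP] for degenerate diffusions in the orthant $\mathbb R^d_+$. A typical example is the hypercycle
$$dX^i_t=b_i(X_t)\,dt+\sqrt{2\gamma_i(X_t)X^{i+1}_tX^i_t}\,dW^i_t,\qquad i=1,\dots,d,$$
where $d\ge2$ and indices are read modulo $d$. The process may reach the boundary, and there the noise vanishes in a tangential direction as well as in the normal one.

Systems without catalysts were treated for continuous coefficients in [ABBP]. Dawson and Perkins [DP] proved uniqueness for Hölder continuous coefficients when each type has at most one catalyst, and Kliem [K] extended their result to arbitrary networks. Motivated by the renormalization problem of [DGHSS], Bass and Perkins replaced Hölder continuity by continuity, keeping the restriction to one catalyst. Weighted $L^p$ theories for related operators in a half-space have been developed since (see, e.g., [MNS]), but we will not use them.

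Let $(V,\mathcal E)$ be a directed graph with $V=\{1,\dots,d\}$. The catalysts of type $j$ form the set $C_j=\{i:(i,j)\in\mathcal E\}$. Put $h_j(x)=\sum_{i\in C_j}x_i$ if $C_j\ne\emptyset$, and $h_j\equiv1$ otherwise.

**Hypothesis 1.1.** For each $j$, $j\notin C_j$.

**Hypothesis 1.2.** The functions $\gamma_j:\mathbb R^d_+\to(0,\infty)$ and $b_j:\mathbb R^d_+\to\mathbb R$ are continuous, $|b_j(x)|\le c(1+|x|)$, and $b_j(x)>0$ whenever $x_j=0$.

Writing $\partial_j=\partial/\partial x_j$, we consider
$$\mathcal A=\sum_{j\in V}\big[\gamma_j(x)h_j(x)x_j\,\partial_j^2+b_j(x)\,\partial_j\big].$$
A law on $C(\mathbb R_+,\mathbb R^d_+)$, with coordinate process $X$, solves $MP(\mathcal A,\nu)$ if $X_0$ has law $\nu$ and $f(X_t)-f(X_0)-\int_0^t\mathcal Af(X_s)\,ds$ is a local martingale for every $f\in C_b^2(\mathbb R^d_+)$. We use the same definition for other operators and state spaces. Let
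$$S=\{x\in\mathbb R^d_+:\ x_j+h_j(x)>0\text{ for all }j\}.$$

**Lemma 1.3.** *If $\nu(S)=1$, then under any solution of $MP(\mathcal A,\nu)$, almost surely $X_t\in S$ for all $t\ge0$.*

This is known from [DP] and [K]; a proof is included in Section 5. Our aim is the following theorem.

**Theorem 1.4.** *Under Hypotheses 1.1 and 1.2, $MP(\mathcal A,\nu)$ has exactly one solution for every probability $\nu$ on $S$.*

When $|C_j|\le1$ for all $j$, this is Theorem 1.4 of [BP]. The extension to arbitrary networks was suggested in the introduction of [K] and, to our knowledge, is new. It requires no additional work here.

As in all the papers above on branching systems, we freeze the coefficients at a point and perturb, following Stroock and Varadhan [SV]. If $P_t$ is the frozen semigroup and $D$ is one of the terms of its generator, then $DP_t$ has norm of order $1/t$, which is not integrable at $0$. In [BP] this is overcome in $L^2$ by Cotlar's lemma, at the price of long estimates on third derivatives of transition densities. Working in $L^2$ then calls for a time discretization, a Markov selection, and a Krylov–Safonov argument at the boundary.

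Instead, at a point at distance $\rho$ from the boundary, we cut the time integral at $t=\rho$. The part $t<\rho$ is handled by the usual interior $L^p$ estimate. For bounded data the part $t>\rho$ loses a factor $\log(1/\rho)$, but there is no loss for data of size $\rho^{-\alpha}$, because $\int_\rho^\infty t^{-1-\alpha}dt=\rho^{-\alpha}/\alpha$. We can afford such data, since the inward drift makes $\rho(X_t)^{-\alpha}$ locally integrable in time when $\alpha$ is small. This holds for every solution and every starting point, so the three further steps of [BP] are not needed.

Several ingredients are borrowed.

* The local model and its conditionally Gaussian structure come from [DP] and [K].
* The sup norm bounds in Proposition 2.4(b) are also due to those papers, where they are derived from excursion decompositions. We give a different proof. It rests on the familiar fact that a normal derivative raises the drift of a Feller diffusion (see, e.g., [EM]).
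* Formula (3.1) is the standard one for affine processes [DFS].
* Cutting a resolvent at the natural time scale is common in Schauder theory (see, e.g., [ABP]), as is rescaling interior estimates by the distance to the boundary [GT].
* Concave powers are a standard way to bound the time spent near a boundary; see [XX] for a recent use in catalytic systems.

What we add is the norm (2.6) and the two estimates in that norm, Propositions 2.2 and 2.3.

## 2. Structure of the proof

We will use three classical estimates, all for uniformly elliptic operators. Let $B_r$ be the open ball of radius $r$ about $0$, and let $N\ge1$.

**(A)** (Krylov's estimate; [Kr], Section 2.2.) Let $Y$ be a continuous Itô process in $\mathbb R^d$ with $Y_0=0$, and let $\sigma$ be its exit time from $B_{1/2}$. Suppose that before time $\sigma$ its drift is bounded by $N$ and its diffusion matrix has eigenvalues in $[1/N,N]$. Then for Borel $g$,
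$$\mathbb E\int_0^\sigma|g(Y_s)|\,ds\le c(d,N)\|g\|_{L^d(B_{1/2})}.$$

In (B) and (C), $\mathcal M=\sum_{k\le n}[\hat a_k(y)\partial_k^2+\hat b_k\partial_k]$ acts on $B_{1/2}\subset\mathbb R^n$. The $\hat a_k$ are $N$-Lipschitz with values in $[1/N,N]$, the $\hat b_k$ are constants in $[-N,N]$, and $v$ is smooth up to the boundary.

**(B)** ([GT], Theorem 9.11.) For $1<p<\infty$,
$$\|v\|_{W^{2,p}(B_{1/4})}\le c(n,N,p)\big(\|\mathcal Mv\|_{L^p(B_{1/2})}+\|v\|_{L^p(B_{1/2})}\big).$$

**(C)** (Interior Schauder estimate; [F], Chapter 3.) If $\partial_sv=\mathcal Mv$ on $[0,1]\times B_{1/2}$, then $|\partial_k^2v(1,0)|\le c(n,N)\sup|v|$.

We also use the basic theory of martingale problems ([SV], Chapter 6; [EK], Chapters 4 and 5):

* Solutions are the laws of weak solutions of the corresponding SDE. Conditioning at a stopping time gives a solution started from the current position.
* If, for each initial law, all solutions have the same one-dimensional distributions, then uniqueness holds.
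* If a martingale problem is well posed, so is the problem stopped on leaving an open set.

We now describe the local problem. Fix $Z\subset V$ and let $S^0=\{x\in\mathbb R^d:x_i\ge0\text{ for }i\in Z\}$. For each $k\in V$ fix a set $Z_k\subset Z$, with $Z_i=\{i\}$ for $i\in Z$. Put $w_k(x)=\sum_{i\in Z_k}x_i$ if $Z_k\neq\emptyset$, and $w_k\equiv1$ otherwise. On $S^0$ define
$$\mathcal A^0=\sum_k\big[\gamma_k^0w_k\partial_k^2+b_k^0\partial_k\big],\qquad \tilde{\mathcal A}=\sum_k\big[\tilde\gamma_k(x)w_k\partial_k^2+\tilde b_k(x)\partial_k\big].\tag{2.1}$$
Here $\gamma^0_k>0$ and $b^0_k$ are constants, $b_i^0>0$ for $i\in Z$, and $\tilde\gamma_k,\tilde b_k$ are continuous. Let
$$\varepsilon_0=\sum_k\big(\|\tilde\gamma_k-\gamma_k^0\|_\infty+\|\tilde b_k-b_k^0\|_\infty\big).$$

**Theorem 2.1.** *There is an $\varepsilon_1>0$, depending only on $\mathcal A^0$, such that if $\varepsilon_0\le\varepsilon_1$, then $MP(\tilde{\mathcal A},\nu)$ has exactly one solution for each probability $\nu$ on $S^0$.*

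Existence in Theorems 1.4 and 2.1 is routine and is checked in Section 5.

**Proof of Theorem 1.4, assuming Theorem 2.1.** Fix $x^0\in S$ and let $Z=\{i:x_i^0=0\}$. For $k\notin Z$, take $Z_k=C_k$ if $h_k(x^0)=0$, and $Z_k=\emptyset$ otherwise. Since $x^0\in S$, at most one of the factors $h_k$ and $x_k$ vanishes at $x^0$. If one does, it equals $w_k$; if neither does, $w_k\equiv1$. Hence $\gamma_kh_kx_k=a_kw_k$, with $a_k$ continuous and $a_k(x^0)>0$. Set $\gamma_k^0=a_k(x^0)$ and $b_k^0=b_k(x^0)$.

For small $r$, the closed ball of radius $2r$ about $x^0$ meets $S^0$ and $\mathbb R^d_+$ in the same convex set. Let $\pi$ be the nearest point projection onto this set, and put $\tilde\gamma_k=a_k\circ\pi$ and $\tilde b_k=b_k\circ\pi$. Then $\tilde{\mathcal A}=\mathcal A$ on this set, and $\varepsilon_0\le\varepsilon_1$ if $r=r(x^0)$ is small enough. By Theorem 2.1, the law of a solution for $\mathcal A$, started in $x^0+B_{2r}$ and stopped on leaving that ball, is determined by its starting point.

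Cover $S$ by countably many balls $x^n+B_{r(x^n)}$. For $x\in S$, let $U(x)=x^n+B_{2r(x^n)}$, where $n$ is the first index with $x\in x^n+B_{r(x^n)}$. By Lemma 1.3 we may define $T_0=0$ and
$$T_{m+1}=\inf\{t\ge T_m:X_t\notin U(X_{T_m})\}.$$
By induction and conditioning at $T_m$, all solutions of $MP(\mathcal A,\nu)$ give the same law to each $X_{\cdot\wedge T_m}$. On a bounded time interval the path stays in a compact subset of $S$, so only finitely many indices $n$ occur. The displacements $|X_{T_{m+1}}-X_{T_m}|$ are therefore bounded below on that interval. Continuity of paths gives $T_m\to\infty$, and uniqueness follows. $\square$

**Convention.** From here until the end of Section 4, constants $c$ depend only on $\mathcal A^0$. Let $M$ be twice the largest of the numbers $\gamma_k^0$, $1/\gamma_k^0$, $|b_k^0|$ ($k\in V$) and $1/b_i^0$ ($i\in Z$). We assume $\varepsilon_0\le1/M$, so that
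$$M^{-1}\le\tilde\gamma_k\le M,\qquad|\tilde b_k|\le M,\qquad\tilde b_i\ge M^{-1}\ \text{ for }i\in Z.\tag{2.2}$$
The case $\tilde{\mathcal A}=\mathcal A^0$ is allowed.

Next we define the norm. Let $\rho(x)=1\wedge\min_{i\in Z}x_i$, with $\rho\equiv1$ if $Z=\emptyset$. Note that $\rho\le w_k$ for all $k$. If $\rho(z)>0$, define an affine map $\phi_z$ by
$$\phi_z(y)_k=z_k+\sqrt{\rho(z)w_k(z)}\;y_k,\qquad k\in V.\tag{2.3}$$
For $|y|\le1/2$ and $i\in Z$ we have $|\phi_z(y)_i-z_i|\le z_i/2$. Therefore
$$\frac{\rho\circ\phi_z}{\rho(z)}\ \text{ and }\ \frac{w_k\circ\phi_z}{w_k(z)}\ \text{ take values in }[\tfrac12,\tfrac32]\text{ on }\overline B_{1/2}.\tag{2.4}$$
By the chain rule,
$$\begin{aligned}\rho(z)\,(\partial_kv)\circ\phi_z&=\sqrt{\rho(z)/w_k(z)}\;\partial_k(v\circ\phi_z),\\ \rho(z)\,(w_k\partial_k^2v)\circ\phi_z&=\frac{w_k\circ\phi_z}{w_k(z)}\;\partial_k^2(v\circ\phi_z).\end{aligned}\tag{2.5}$$
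Thus, in the variable $y\in B_{1/2}$, the operator $\rho(z)\tilde{\mathcal A}$ is uniformly elliptic with bounded coefficients, and the bounds do not depend on $z$.

Fix $\alpha=1/(2M^2)$ and $p=d/\alpha$. For Borel $f$ on $S^0$ set
$$\|f\|_*=\sup_{z:\,\rho(z)>0}\ \rho(z)^\alpha\,\|f\circ\phi_z\|_{L^p(B_{1/2})}.\tag{2.6}$$
Clearly $\|f\|_*\le\|f\|_\infty$ and $\|gf\|_*\le\|g\|_\infty\|f\|_*$. We also have
$$\|f\|_*\le c\sup_{z:\,\rho(z)>0}\rho(z)^\alpha\|f\circ\phi_z\|_{L^p(B_{1/4})}.\tag{2.7}$$
To see this, let $y\in B_{1/2}$ and $z'=\phi_z(y)$. By (2.4), the map $\phi_z^{-1}\circ\phi_{z'}$ sends $0$ to $y$, and its linear part is diagonal with entries in $[\frac12,\frac32]$. Hence
$$\rho(z)^\alpha\|f\circ\phi_z\|_{L^p(y+B_{1/8})}\le c\,\rho(z')^\alpha\|f\circ\phi_{z'}\|_{L^p(B_{1/4})}.$$
A fixed finite family of balls $y+B_{1/8}$ covers $B_{1/2}$, and (2.7) follows.

**Notation.** $D$ denotes any one of the operators $\partial_k$ or $w_k\partial_k^2$, $k\in V$. The transition semigroup of $\mathcal A^0$, constructed in Section 3, is $P_t$, and $R_\lambda=\int_0^\infty e^{-\lambda t}P_t\,dt$. We write $C_c^\infty$ for the restrictions to $S^0$ of functions in $C_c^\infty(\mathbb R^d)$.

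Theorem 2.1 rests on the following two estimates.

**Proposition 2.2.** *There is a constant $K$, depending only on $\mathcal A^0$, such that for $f\in C_c^\infty$ and $\lambda\in[1,2]$ we have $R_\lambda f\in C_b^2(S^0)$, $(\lambda-\mathcal A^0)R_\lambda f=f$, and*
$$\|DR_\lambda f\|_*\le K\|f\|_*.$$

**Proposition 2.3.** *For any $\nu$, any solution of $MP(\tilde{\mathcal A},\nu)$, any Borel $f$ and $0<t\le\infty$,*
$$\mathbb E\int_0^te^{-s}|f(X_s)|\,ds\le c\,(t\wedge1)^{1-\alpha}\|f\|_*.$$

**Proof of Theorem 2.1.** Take $\varepsilon_1=M^{-1}\wedge(2K)^{-1}$. Let $\mathbb P_1,\mathbb P_2$ solve $MP(\tilde{\mathcal A},\nu)$, fix $\lambda\in[1,2]$, and put
$$S^k_\lambda g=\mathbb E_k\int_0^\infty e^{-\lambda t}g(X_t)\,dt,\qquad\Theta=\sup\big\{|S^1_\lambda g-S^2_\lambda g|:\ g\in C(S^0),\ \|g\|_*\le1\big\}.$$
By Proposition 2.3, $\Theta<\infty$. The supremum is unchanged if $g$ is restricted to $C_c^\infty$. Indeed, we may first multiply $g$ by cutoff functions and use dominated convergence, and then approximate uniformly.

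Let $f\in C_c^\infty$, $u=R_\lambda f$ and $g=(\tilde{\mathcal A}-\mathcal A^0)u$. Then $g$ is continuous, $\|g\|_*\le\varepsilon_0K\|f\|_*\le\frac12\|f\|_*$, and $(\lambda-\tilde{\mathcal A})u=f-g$. The local martingale
$$e^{-\lambda t}u(X_t)+\int_0^te^{-\lambda s}(f-g)(X_s)\,ds$$
is dominated by an integrable random variable, by Proposition 2.3. Hence $S^k_\lambda(f-g)=\int u\,d\nu$ for $k=1,2$, and so
$$|S^1_\lambda f-S^2_\lambda f|=|S^1_\lambda g-S^2_\lambda g|\le\tfrac12\Theta\|f\|_*.$$
Thus $\Theta\le\Theta/2$, which forces $\Theta=0$. The Laplace transform of a bounded continuous function is analytic on $(0,\infty)$, so its values on $[1,2]$ determine the function. Therefore $\mathbb P_1$ and $\mathbb P_2$ have the same one-dimensional distributions. As $\nu$ is arbitrary, uniqueness follows. $\square$

To prove Proposition 2.2 we need the following facts about the semigroup.

**Proposition 2.4.** *There is a space $\mathcal D$, with $C_c^\infty\subset\mathcal D\subset C_b^\infty(S^0)$, such that the following hold for $f\in\mathcal D$.*

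*(a) For $\lambda>0$ and $0<t\le\infty$, the function $\int_0^te^{-\lambda s}P_sf\,ds$ is in $\mathcal D$ and may be differentiated in $x$ under the integral sign. Moreover $(\lambda-\mathcal A^0)R_\lambda f=f$.*

*(b) For $t>0$, $\|DP_tf\|_\infty\le c\,(t^{-1}+t^{-1/2})\|f\|_\infty$.*

**Proof of Proposition 2.2.** The first two assertions are contained in Proposition 2.4(a). Assume $\|f\|_*=1$, and let $v_t=\int_0^te^{-\lambda s}P_sf\,ds$ and $u=v_\infty=R_\lambda f$. Proposition 2.3, applied to $\mathcal A^0$, gives
$$\|v_t\|_\infty\le c\,(t\wedge1)^{1-\alpha},\qquad0<t\le\infty.\tag{2.8}$$
Since $v_{2t}-v_t=e^{-\lambda t}P_tv_t$, Proposition 2.4(b) shows that
$$\|D(v_{2t}-v_t)\|_\infty\le ct^{-1}\|v_t\|_\infty\le ct^{-\alpha}.$$
Fix $z$ with $r=\rho(z)>0$. Summing over $t=r,2r,4r,\dots$, we obtain
$$\|D(u-v_r)\|_\infty\le cr^{-\alpha}.\tag{2.9}$$

Now $\mathcal A^0v_r=\lambda u-f-\mathcal A^0(u-v_r)$, and $\mathcal A^0$ is a linear combination of the operators $D$. So (2.6), (2.8) and (2.9) imply
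$$\|(\mathcal A^0v_r)\circ\phi_z\|_{L^p(B_{1/2})}\le cr^{-\alpha}.$$
By (2.5), $r(\mathcal A^0v_r)\circ\phi_z=\mathcal M(v_r\circ\phi_z)$, where $\mathcal M$ has affine second order coefficients and constant drift. By (2.4), $\mathcal M$ satisfies the conditions of (B) with $N$ independent of $z$. Hence (B) and (2.8) give
$$\|v_r\circ\phi_z\|_{W^{2,p}(B_{1/4})}\le cr^{1-\alpha}.$$
Using (2.5) again, $\|(Dv_r)\circ\phi_z\|_{L^p(B_{1/4})}\le cr^{-\alpha}$. By (2.9) the same bound holds with $u$ in place of $v_r$, and (2.7) completes the proof. $\square$

The remaining sections are organized as follows. Proposition 2.4 is proved in Section 3 and Proposition 2.3 in Section 4. Section 5 treats existence and Lemma 1.3.

## 3. The basic semigroups

For $i\in Z$ let $J_i=\{j\notin Z:i\in Z_j\}$. Then $\mathcal A^0=\mathcal G+\sum_{i\in Z}\mathcal L_i$, where
$$\mathcal L_i=x_i\Big(\gamma_i^0\partial_i^2+\sum_{j\in J_i}\gamma_j^0\partial_j^2\Big)+b_i^0\partial_i,\qquad\mathcal G=\sum_{j:\,Z_j=\emptyset}\gamma_j^0\partial_j^2+\sum_{j\notin Z}b_j^0\partial_j.$$
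The operator $\mathcal G$ generates a possibly degenerate Brownian motion with drift, whose semigroup we call $Q_t$.

The operator $\mathcal L_i$ generates the following diffusion on $S^0$, whose semigroup we call $P^i_t$. The coordinate $X^i$ is the Feller diffusion $dX^i=b_i^0dt+\sqrt{2\gamma_i^0X^i}\,dW^i$. For $j\in J_i$, $dX^j=\sqrt{2\gamma_j^0X^i}\,dW^j$. The Brownian motions are independent, and the other coordinates do not move.

Let $\Lambda$ be the set of $\zeta\in\mathbb C^d$ with $\operatorname{Re}\zeta_i\le0$ for $i\in Z$ and $\operatorname{Re}\zeta_j=0$ for $j\notin Z$. For $\zeta\in\Lambda$, the function $e_\zeta(x)=e^{\zeta\cdot x}$ is bounded by $1$ on $S^0$. Let $\mathcal D$ consist of the real functions of the form $\int_\Lambda e_\zeta\,m(d\zeta)$, where $m$ is a complex measure whose total variation has finite moments of all orders. Then $\mathcal D\subset C_b^\infty(S^0)$, $\mathcal D$ is closed under differentiation, and $C_c^\infty\subset\mathcal D$ by Fourier inversion.

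**Proof of Proposition 2.4(a).** Given $\zeta\in\Lambda$ and $i\in Z$, put $\kappa=\sum_{j\in J_i}\gamma_j^0|\zeta_j|^2$ and solve
$$\psi'=\gamma_i^0\psi^2-\kappa,\qquad\psi(0)=\zeta_i.$$
Since $(\operatorname{Re}\psi)'\le\gamma_i^0(\operatorname{Re}\psi)^2$, we have $\operatorname{Re}\psi\le0$. Consequently
$$(|\psi|^2)'=2(\gamma_i^0|\psi|^2-\kappa)\operatorname{Re}\psi\le2\kappa|\psi|.$$
So the solution exists for all $t\ge0$, and $|\psi(t)|\le|\zeta_i|+\kappa t$. We then have
$$P^i_te_\zeta(x)=\exp\Big(b_i^0\int_0^t\psi(s)\,ds+\psi(t)x_i+\sum_{k\ne i}\zeta_kx_k\Big).\tag{3.1}$$
This follows from Itô's formula, because the right side is bounded and solves $\partial_tF=\mathcal L_iF$ with $F(0)=e_\zeta$.

Thus $P^i_t$ changes only the entry $\zeta_i$, and multiplies by a scalar of modulus at most $1$. Both operations depend only on $\zeta_i$ and $(\zeta_j)_{j\notin Z}$. Likewise $Q_t$ multiplies $e_\zeta$ by a scalar of modulus at most $1$ that depends only on $(\zeta_j)_{j\notin Z}$. It follows that all these semigroups commute, and that
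$$P_t=Q_t\prod_{i\in Z}P^i_t\tag{3.2}$$
is a Markov semigroup with $\partial_tP_te_\zeta=\mathcal A^0P_te_\zeta$.

Now integrate against $m$ and use the bound on $|\psi|$. We see that each factor in (3.2) preserves $\mathcal D$, as does $\int_0^te^{-\lambda s}P_s\,ds$ for $t\le\infty$. For $f\in\mathcal D$, the functions $P^i_tf(x)$ and $P_tf(x)$ are smooth in $(t,x)$ and solve their backward equations. Each of their spatial derivatives is bounded, uniformly in $x$, by a polynomial in $t$. This justifies differentiation under the integral sign, and integration by parts in $t$ gives $(\lambda-\mathcal A^0)R_\lambda f=f$.

Finally, Itô's formula gives $P_tf(x)=\mathbb Ef(X_t)$ for every solution of $MP(\mathcal A^0,\delta_x)$. So $P_t$ is indeed the transition semigroup of $\mathcal A^0$. $\square$

**Lemma 3.1.** *If $i\in Z$, $k\in\{i\}\cup J_i$, $f\in\mathcal D$ and $t>0$, then*
$$\|\partial_kP^i_tf\|_\infty+\|x_i\partial_k^2P^i_tf\|_\infty\le ct^{-1}\|f\|_\infty.$$

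**Proof.** After multiplying the coordinates by positive constants, we may assume
$$\mathcal L_i=x_i(\partial_i^2+\Delta)+b\,\partial_i,\qquad\Delta=\sum_{j\in J_i}\partial_j^2,\quad b>0.$$

*Step 1: tangential derivatives.* Let $j\in J_i$ and $I_t=\int_0^tX^i_s\,ds$. Given the path $X^i$, the variable $X^j_t$ is Gaussian with mean $x_j$ and variance $2I_t$, and is independent of the other coordinates. In (3.1) take $\zeta_j=\sqrt{-1}\,\theta$ and all other entries zero. Then $\psi(t)=-\theta\tanh\theta t$, and so
$$\mathbb Ee^{-\theta^2I_t}\le(\cosh\theta t)^{-b}.$$
Integrating over $\theta>0$ gives $\mathbb EI_t^{-1/2}\le c/t$. Differentiating the Gaussian density then gives $\|\partial_jP^i_tf\|_\infty\le ct^{-1}\|f\|_\infty$. Since $\partial_j$ commutes with $P_t^i$, we have $\partial_j^2P^i_t=(\partial_jP^i_{t/2})^2$, and therefore
$$\|\partial_j^2P^i_tf\|_\infty\le ct^{-2}\|f\|_\infty.\tag{3.3}$$

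*Step 2: normal derivatives.* We show by induction on $n$ that
$$\|\partial_i^nP^i_tf\|_\infty\le c_nt^{-n}\|f\|_\infty\qquad\text{for all }f\in\mathcal D,\ t>0.\tag{3.4}$$
The case $n=0$ is clear. Assume (3.4) up to order $n$, take $\|f\|_\infty=1$, and write $u_l(s)=\partial_i^lP^i_sf$, with $u_{-1}=0$. Differentiating the backward equation $l$ times gives
$$(\partial_s-\mathcal L_i-l\,\partial_i)u_l=l\,\Delta u_{l-1}.$$
For $s\in[t,2t]$ set $F(s)=(s-t)u_{n+1}(s)+u_n(s)$. Apply $\partial_s-\mathcal L_i-(n+1)\partial_i$ to $F$. The term $u_{n+1}$ that comes from differentiating $s-t$ cancels the term $-\partial_iu_n$, and we are left with
$$\big(\partial_s-\mathcal L_i-(n+1)\partial_i\big)F=(n+1)(s-t)\Delta u_n+n\,\Delta u_{n-1}.\tag{3.5}$$
For $0\le l\le n$ we have $\Delta u_l(s)=\partial_i^lP^i_{s/2}\Delta P^i_{s/2}f$. By (3.3) and the induction hypothesis, this is bounded by $ct^{-l-2}$. So the right side of (3.5) is bounded by $ct^{-n-1}$.

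The operator $\mathcal L_i+(n+1)\partial_i$ generates a diffusion of the same kind as $\mathcal L_i$, with $b+n+1$ in place of $b$. Since $F$ is smooth and bounded, Itô's formula for this diffusion yields
$$\|F(2t)\|_\infty\le\|F(t)\|_\infty+ct^{-n}=\|u_n(t)\|_\infty+ct^{-n}\le ct^{-n}.$$
As $t\,u_{n+1}(2t)=F(2t)-u_n(2t)$, we obtain (3.4) for $n+1$.

*Step 3: the factor $x_i$.* It remains to bound $x_i|\partial_k^2P^i_tf(x)|$. If $x_i\le t$, use (3.3) or (3.4). If $x_i>t$, let
$$v(s,y)=P^i_{ts}f\big(x+\sqrt{tx_i}\,y\big),\qquad0\le s\le1,\quad|y|\le\tfrac12,$$
where $y$ has only the coordinates in $\{i\}\cup J_i$. With $\eta=\sqrt{t/x_i}<1$,
$$\partial_sv=(1+\eta y_i)(\partial_i^2+\Delta)v+b\eta\,\partial_iv.$$
By (C), $tx_i|\partial_k^2P^i_tf(x)|=|\partial_k^2v(1,0)|\le c\|f\|_\infty$. $\square$

**Proof of Proposition 2.4(b).** The factors in (3.2) commute, preserve $\mathcal D$, and are contractions in the sup norm. If $Z_k=\emptyset$, put $Q_t$ on the left and use the Gaussian bound $\|\partial_k^nQ_tg\|_\infty\le ct^{-n/2}\|g\|_\infty$ for $n=1,2$. Otherwise, for each $i\in Z_k$ put $P^i_t$ on the left. Lemma 3.1 then bounds $\partial_kP_tf$ and $x_i\partial_k^2P_tf$, and we sum over $i\in Z_k$. $\square$

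## 4. Proof of Proposition 2.3

By conditioning at the times $0,1,2,\dots$, it is enough to show that
$$\mathbb E\int_0^t|f(X_s)|\,ds\le ct^{1-\alpha}\tag{4.1}$$
when $0<t\le1$, $\|f\|_*\le1$, and $X_0=x$ is not random. Fix such a $t$ and $f$, and put $G=(\rho\wedge t)^{-\alpha}$, with $G=\infty$ where $\rho=0$. We first prove (4.1) for $G$, and then compare $f$ with $G$.

*Step 1: the bound for $G$.* For $i\in Z$ and $\delta>0$, (2.2) and the choice of $\alpha$ give
$$\tilde{\mathcal A}(x_i+\delta)^{1-\alpha}\ge(1-\alpha)(\tilde b_i-\alpha\tilde\gamma_i)(x_i+\delta)^{-\alpha}\ge\frac{1-\alpha}{2M}(x_i+\delta)^{-\alpha}.$$
Let $T$ be the minimum of $2t$ and the exit time from a large ball. Then $\mathbb EX^i_T\le x_i+2Mt$. By Itô's formula and Jensen's inequality,
$$\frac{1-\alpha}{2M}\,\mathbb E\int_0^T(X^i_s+\delta)^{-\alpha}ds\le(x_i+\delta+2Mt)^{1-\alpha}-(x_i+\delta)^{1-\alpha}\le(2Mt)^{1-\alpha}.$$
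Let the ball increase to $\mathbb R^d$ and let $\delta\downarrow0$. Since $G\le t^{-\alpha}+\sum_{i\in Z}x_i^{-\alpha}$, we get
$$\mathbb E\int_0^{2t}G(X_s)\,ds\le ct^{1-\alpha}.\tag{4.2}$$
In particular, almost surely $\rho(X_s)>0$ for almost every $s\le2t$.

*Step 2: comparison in one ellipsoid.* Consider any solution started at a point $z$ with $r=\rho(z)>0$. Let $Y_s=\phi_z^{-1}(X_{rs})$, and let $\sigma$ be the exit time of $Y$ from $B_{1/2}$. Put $\theta=r\wedge t$ and $\tau=\theta\wedge(r\sigma)$. We claim that
$$\mathbb E\int_0^\tau|f(X_s)|\,ds\le c\,\mathbb E\int_0^\tau G(X_s)\,ds.\tag{4.3}$$

By (2.2), (2.4) and (2.5), $Y$ satisfies the conditions of (A) with $N$ independent of $z$. Hölder's inequality, (A), and the choice $p=d/\alpha$ give
$$\begin{aligned}\mathbb E\int_0^\tau|f(X_s)|\,ds&\le\theta^{1-\alpha}\Big(r\,\mathbb E\int_0^\sigma|f\circ\phi_z(Y_s)|^{1/\alpha}ds\Big)^\alpha\\&\le c\,\theta^{1-\alpha}r^\alpha\|f\circ\phi_z\|_{L^p(B_{1/2})}\le c\,\theta^{1-\alpha}.\end{aligned}$$
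On the other hand, Itô's formula for $|Y|^2$ shows that
$$\tfrac14\mathbb P(\tau<\theta)\le\mathbb E|Y_{\tau/r}|^2\le c\,\mathbb E\tau/r.$$
Hence $\theta\le\mathbb E\tau+r\,\mathbb P(\tau<\theta)\le c\,\mathbb E\tau$. By (2.4), $\theta^{-\alpha}\le cG(X_s)$ for $s\le\tau$. Therefore $\theta^{1-\alpha}\le c\,\mathbb E\int_0^\tau G(X_s)\,ds$, which proves (4.3).

*Step 3: summation.* Fix $\delta>0$. Let $\tau_0=0$ and, for $n\ge1$,
$$\sigma_n=\inf\{s\ge\tau_{n-1}:\rho(X_s)\ge\delta\},\qquad\tau_n=\sigma_n+\tau(X_{\sigma_n+\cdot}),$$
where $\tau(\cdot)$ is the stopping time of Step 2, evaluated on the shifted path. On $[\sigma_n,\tau_n]$, either a time of at least $\delta\wedge t$ elapses or $X$ moves a distance of at least $\delta/2$, because $\sqrt{\rho w_k}\ge\rho$. So $\sigma_n\to\infty$ by continuity of paths.

The disjoint intervals $[\sigma_n,\tau_n)$ therefore cover $\{s:\rho(X_s)\ge\delta\}$, and those which start before time $t$ end before time $2t$. Apply (4.3) conditionally at each $\sigma_n$, on the event $\{\sigma_n<t\}$, and add. With (4.2) this gives
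$$\mathbb E\int_0^t|f(X_s)|1_{\{\rho(X_s)\ge\delta\}}\,ds\le c\,\mathbb E\int_0^{2t}G(X_s)\,ds\le ct^{1-\alpha}.$$
Letting $\delta\downarrow0$ and using the last sentence of Step 1, we obtain (4.1). $\square$

## 5. Existence and the proof of Lemma 1.3

**Proof of existence in Theorems 1.4 and 2.1.** In both cases the state space has the form $\{x:x_i\ge0\text{ for }i\in I\}$. For $i\in I$, on the face $\{x_i=0\}$ the $i$th diffusion coefficient vanishes and the $i$th drift is positive. Extend the coefficients continuously to $\mathbb R^d$ by replacing $x_i$ with $x_i^+$ for $i\in I$.

By taking mixtures we may assume that $\nu$ has compact support. An SDE with continuous coefficients then has a weak solution up to its explosion time ([IW], Theorem IV.2.3). For $i\in I$, the coordinate $X^i$ is increasing on any time interval on which it is negative, so it never becomes negative.

Let $F=1+\sum_ix_i$ in the case of $\mathcal A$, and $F=1+|x|^2$ in the case of $\tilde{\mathcal A}$. On the state space, $F\to\infty$ as $|x|\to\infty$, and the generator applied to $F$ is at most $cF$. Thus $e^{-ct}F(X_t)$ is a nonnegative local supermartingale, and there is no explosion. $\square$

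**Proof of Lemma 1.3.** We may assume $X_0=x\in S$. Fix $j$ with $C_j\ne\emptyset$ and put $g=x_j+h_j^2$. We must show that $g(X)$ never vanishes.

Fix $n>|x|$ and work in $\mathbb R^d_+\cap\overline B_n$, allowing constants to depend on $n$ and on the coefficients. For $i\in C_j$ we have $\gamma_ih_ix_i\le ch_j$. Since $j\notin C_j$, it follows that
$$\mathcal Ag\ge b_j-ch_j,\qquad\sum_k\gamma_kh_kx_k(\partial_kg)^2\le ch_jx_j+ch_j^3=ch_jg.$$
Therefore, where $g>0$,
$$\mathcal A\log g\ge\frac{b_j-c_1h_j}{g}.$$
The numerator is positive on $\{g=0\}$, by Hypothesis 1.2. By compactness it is positive wherever $g$ is small enough. Hence $\mathcal A\log g\ge-c_2$ on $\{g>0\}$.

Let $T_\delta=\inf\{t:g(X_t)\le\delta\}$, where $0<\delta<g(x)\wedge1$, and let $\xi_n$ be the exit time from $B_n$. Itô's formula gives
$$\log g(x)-c_2t\le\mathbb E\log g(X_{t\wedge T_\delta\wedge\xi_n})\le c_3+\mathbb P(T_\delta\le t\wedge\xi_n)\log\delta.$$
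So $\mathbb P(T_\delta\le t\wedge\xi_n)\to0$ as $\delta\downarrow0$. Letting $n$ and $t$ tend to infinity finishes the proof. $\square$

## References

[ABBP] S.R. Athreya, M.T. Barlow, R.F. Bass and E.A. Perkins, Degenerate stochastic differential equations and super-Markov chains. *Probab. Theory Related Fields* **123** (2002), 484–520.

[ABP] S.R. Athreya, R.F. Bass and E.A. Perkins, Hölder norm estimates for elliptic operators on finite and infinite-dimensional spaces. *Trans. Amer. Math. Soc.* **357** (2005), 5001–5029.

[BP] R.F. Bass and E.A. Perkins, Degenerate stochastic differential equations arising from catalytic branching networks. *Electron. J. Probab.* **13** (2008), 1808–1885. Numbering refers to the January 2008 version, arXiv:0801.3257.

[DGHSS] D.A. Dawson, A. Greven, F. den Hollander, R. Sun and J.M. Swart, The renormalization transformation for two-type branching models. arXiv:math/0610645.

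[DP] D.A. Dawson and E.A. Perkins, On the uniqueness problem for catalytic branching networks and other singular diffusions. *Illinois J. Math.* **50** (2006), 323–383.

[DFS] D. Duffie, D. Filipović and W. Schachermayer, Affine processes and applications in finance. *Ann. Appl. Probab.* **13** (2003), 984–1053.

[EM] C.L. Epstein and R. Mazzeo, *Degenerate Diffusion Operators Arising in Population Biology*. Princeton University Press, 2013.

[EK] S.N. Ethier and T.G. Kurtz, *Markov Processes: Characterization and Convergence*. Wiley, 1986.

[F] A. Friedman, *Partial Differential Equations of Parabolic Type*. Prentice-Hall, 1964.

[GT] D. Gilbarg and N.S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed. Springer, 1983.

[IW] N. Ikeda and S. Watanabe, *Stochastic Differential Equations and Diffusion Processes*, 2nd ed. North-Holland, 1989.

[K] S. Kliem, Degenerate stochastic differential equations for catalytic branching networks. *Ann. Inst. H. Poincaré Probab. Statist.* **45** (2009), 943–980; arXiv:0802.0035.

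[Kr] N.V. Krylov, *Controlled Diffusion Processes*. Springer, 1980.

[MNS] G. Metafune, L. Negro and C. Spina, Regularity theory for parabolic operators in the half-space with boundary degeneracy. arXiv:2309.14319.

[SV] D.W. Stroock and S.R.S. Varadhan, *Multidimensional Diffusion Processes*. Springer, 1979.

[XX] J. Xiong and W. Xu, Strong well-posedness for cyclic catalytic reaction–diffusion SPDEs with mutation and immigration. arXiv:2610.41400.
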